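\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\TT}{\mathsf T}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\les}{\lesssim}
\newcommand{\p}{\partial}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Modified finite-depth-fluid equation]{Well-posedness at all depths, ill-posedness and limit behavior for the modified finite-depth-fluid equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

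\begin{abstract}
We prove that the modified finite-depth-fluid equation on the line is locally well-posed in $H^s$, $s\ge1/2$, for data of any size and uniformly in the depth $\delta\in[0,\infty]$. Solutions are global in the defocusing case, and below the ground state mass in the focusing case. They converge in $C([0,T];H^s)$ to solutions of the modified KdV equation as $\delta\to0$, as conjectured by Guo and Wang. For the focusing equation with $0<\delta<\infty$, the exponent $1/2$ is the exact threshold for well-posedness in the sense of Hadamard. For each $0\le s<1/2$ we construct two sequences of smooth data with the same limit in $H^s$ whose solutions have different limits as distributions.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the Cauchy problem for the modified finite-depth-fluid (mFDF) equation, also called the modified intermediate long wave equation,
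\begin{equation}\label{eq}
\p_tu+i\omega_\delta(D)u=\pm\p_x(u^3),\qquad u(x,0)=u_0(x),
\end{equation}
where $u$ is real-valued, $x\in\R$, $D=-i\p_x$, and
\[
\omega_\delta(\xi)=\Big(1+\frac3\delta\Big)\Big(\xi^2\coth(\delta\xi)-\frac\xi\delta\Big),\qquad 0<\delta<\infty .
\]
The sign $+$ is focusing and the sign $-$ is defocusing. The limits $\omega_0(\xi)=\xi^3$ and $\omega_\infty(\xi)=\xi|\xi|$ give the modified Korteweg--de Vries (mKdV) and modified Benjamin--Ono (mBO) equations, which we include in \eqref{eq}. The usual deep-water and shallow-water forms of the equation have the factor $1$ or $3/\delta$ in place of $1+3/\delta$. One passes to them by rescaling $t$ and $u$ by factors which tend to $1$ in the corresponding limit.

For the quadratic nonlinearity, both limits were justified by Abdelouhab, Bona, Felland and Saut \cite{ABFS}, and they are now known in $L^2$ \cite{CLOP,CLOZ}. Less is known for \eqref{eq}. Guo and Wang \cite{GW} proved uniform global well-posedness in $H^s$, $s\ge1/2$, and convergence to mBO, assuming that $\delta\gtrsim1$ and that $\|u_0\|_{L^2}$ is small. They conjectured that the limit $\delta\to0$ also holds in $C([0,T];H^{1/2})$. Li \cite{Li} obtained uniform local well-posedness and both limits for large data, on the line and on the circle, when $s\ge3/4$. See \cite{MT} for recent unconditional well-posedness results with a fixed dispersion relation. For mBO itself, large data in $H^{1/2}$ were treated by Kenig and Takaoka \cite{KT}.

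Below $H^{1/2}$ the solution map is known not to be $C^3$ \cite{GW}, and for mBO it is not uniformly continuous \cite{KT}. These facts do not decide well-posedness. The scaling of the family \eqref{eq} is $L^2$-critical, mBO has a priori bounds for $s>1/4$ \cite{Guo}, and the derivative nonlinear Schr\"odinger equation, which has the same threshold $1/2$ for uniform continuity, is well-posed in $L^2$ \cite{HKNV}. As far as we know, continuity of the solution map has been open in the whole range $0\le s<1/2$; see \cite{By} for the case of mBO.

Smooth solutions of \eqref{eq} conserve the mass and the energy,
\begin{equation}\label{cons}
\int u^2\,dx,\qquad \int\Big(\frac12\,u\,\frac{\omega_\delta(D)}{D}u\mp\frac14u^4\Big)dx .
\end{equation}
Our first result removes both hypotheses from the main theorem of \cite{GW}.

\begin{theorem}\label{t1}
For every $R>0$ there is $T=T(R)>0$ with the following properties. Let $\delta\in[0,\infty]$, $s\ge1/2$, $u_0\in H^s$ and $\|u_0\|_{H^{1/2}}\le R$, and take either sign in \eqref{eq}.

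(a) Existence. There is a solution $u\in C([-T,T];H^s)$.

(b) Uniqueness. The map $u_0\mapsto u$ is the unique continuous extension of the classical solution map on $H^\infty$.

(c) Lipschitz continuity. Two such solutions satisfy
\[
\|u-v\|_{L^\infty_TH^s}\le C(R,s)\big(\|u_0-v_0\|_{H^s}+(\|u_0\|_{H^s}+\|v_0\|_{H^s})\|u_0-v_0\|_{H^{1/4}}\big).
\]

(d) Persistence of regularity. We have $\|u\|_{L^\infty_TH^s}\le C(R,s)\|u_0\|_{H^s}$.
\end{theorem}

Let $Q$ be the ground state of $|D|Q+Q=Q^3$.

\begin{corollary}\label{c1}
The solution is global in the defocusing case. It is global in the focusing case if $\delta=0$ or $\|u_0\|_{L^2}^2<(1+3/\delta)\|Q\|_{L^2}^2$.
\end{corollary}

For $\delta=\infty$ this mass condition is optimal \cite{MP}. The next theorem shows that the regularity in Theorem \ref{t1} cannot be lowered, even if one asks only for continuity, at a fixed depth, for small data.

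\begin{theorem}\label{t2}
Consider the focusing equation with $0<\delta<\infty$, and let $0\le s<1/2$. There are $\varepsilon_0=\varepsilon_0(\delta)>0$ and an $H^s$-dense subset of $\{u_0\in H^s:\|u_0\|_{L^2}<\varepsilon_0\}$ whose elements $u_0$ have the following property. There exist $\phi_n,\tilde\phi_n\in C_c^\infty$, both converging to $u_0$ in $H^s$, such that for every $T>0$ the corresponding solutions satisfy
\begin{equation}\label{sep}
\liminf_{n\to\infty}\ \sup_{0\le t\le T}\Big|\int(u_n-\tilde u_n)(x,t)\psi(x)\,dx\Big|>0
\end{equation}
for some $\psi\in C_c^\infty$. Thus the solution map has no continuous extension from any $H^s$-neighborhood of $0$ to $C([0,T];\mathcal D')$.

Along a subsequence, $u_n$ and $\tilde u_n$ converge to weak solutions in $L^\infty_tL^2_x\cap L^2_{t,\rm loc}H^{1/2}_{\rm loc}$ which have the same datum $u_0$ and differ on every interval $[0,T]$.
\end{theorem}

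\begin{remark}
For the focusing equation of finite positive depth, Theorems \ref{t1} and \ref{t2} show that well-posedness in $H^s$, $s\ge0$, holds if and only if $s\ge1/2$. We do not settle the range $s<1/2$ for the defocusing equation or for $\delta=\infty$. Our construction uses modulational instability, which needs the focusing sign, and the analyticity of $\omega_\delta$ in a strip, which needs $\delta<\infty$.
\end{remark}

Our last result contains the conjecture of \cite{GW}.

\begin{theorem}\label{t3}
Let $s\ge1/2$ and $\delta_0\in[0,\infty]$. Suppose that the solution $u$ with depth $\delta_0$ and datum $u_0\in H^s$ exists on $[0,T]$. For $(\delta,v_0)$ near $(\delta_0,u_0)$ in $[0,\infty]\times H^s$, the solution $v$ with depth $\delta$ and datum $v_0$ exists on $[0,T]$ and is Lipschitz in $v_0$ uniformly in $\delta$. Moreover,
\[
\|v-u\|_{C([0,T];H^s)}\to0\quad\text{as }(\delta,v_0)\to(\delta_0,u_0).
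\]
In particular, convergence to mKdV as $\delta\to0$ holds for both signs, all $u_0\in H^s$ and all $T>0$.
\end{theorem}

The proof of Theorem \ref{t1} rests on a bilinear estimate for nonlinear solutions. We derive it from an interaction functional, following the method of Planchon and Vega \cite{PV} and of Ifrim and Tataru \cite{IT}.

Theorem \ref{t2} comes from a cascade of errors from high to low frequencies. A wave packet of frequency comparable to $N$, small in $H^s$, amplifies a tiny perturbation by a large power of $N$ through the Benjamin--Feir instability \cite{BF}. A five-wave resonance then converts the result into a prescribed perturbation at much lower frequency, where the next packet amplifies it again. The durations of these steps are summable. The idea of such a cascade goes back to Lorenz \cite{Lo}; see \cite{MR} for a solvable model and \cite{CP} for a different inverse cascade in the Navier--Stokes equations. Our use of approximate solutions of high order is inspired by Grenier \cite{Gr}. We discard the used packets by a weighted mass inequality of the kind found in \cite{Ka,KM}.

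Section 2 fixes notation, and Sections 3 and 4 contain the bilinear and multilinear estimates. Theorem \ref{t1} is proved in Section 5. Section 6 constructs one step of the cascade. Theorems \ref{t2} and \ref{t3} are proved in Sections 7 and 8.

\section{Notation and Definitions}

In Sections 2--5 we write $\omega=\omega_\delta$, and all constants are independent of $\delta$. Space-time norms are taken over $\R\times[0,T]$ with $T\le1$. Let $1=\sum\eta_\la$, $\la=1,2,4,\dots$, be a smooth even Littlewood--Paley partition. Here $\eta_1$ is supported in $|\xi|\le2$, and the other $\eta_\la$ in $\la/2\le|\xi|\le2\la$. We write $f_\la=P_\la f=\eta_\la(D)f$. For $\la\ge2$, $\eta_\la^+$ and $f_\la^+$ are the positive frequency parts.

The symbol $L(f_1,\dots,f_n)$ stands for any expression $\int\prod f_j(x+h_j)\,dm(h)$ in which the measure $m$ has total variation $\les1$. A multilinear multiplier which is bounded, smooth at scale $\la$ and supported in frequencies $\les\la$ has this form.

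Set $\nu_\la=\omega'(\la)$ and
\[
q(\xi,\xi')=\frac{\omega(\xi)-\omega(\xi')}{\xi-\xi'},\qquad
B_b(f,g)=\frac1{4\pi^2}\iint b(\xi,\xi')\hat f(\xi)\overline{\hat g(\xi')}e^{ix(\xi-\xi')}\,d\xi\,d\xi'.
\]
We use the symbols $b^0_\la=\eta_\la(\xi)\eta_\la(\xi')$ and $b^1_\la=\nu_\la\eta^+_\la(\xi)\eta^+_\la(\xi')/q(\xi,\xi')$, with $b_1^1=0$. They define densities and fluxes
\[
\rho^i_\la(f)=B_{b^i_\la}(f,f),\qquad J^i_\la(f)=B_{qb^i_\la}(f,f),
\]
which satisfy $\p_t\rho^i_\la+\p_xJ^i_\la=0$ when $f$ is a free solution. For a smooth real function $f$, given together with real coefficients $V_\la(x,t)$, define
\begin{gather*}
\mathcal N^i_\la(f)=\p_t\rho^i_\la(f)+\p_x\big(J^i_\la(f)-V_\la\rho^i_\la(f)\big),\\
c_\la(f)=\|f_\la\|_{L^\infty_tL^2_x}+T^{1/16}\|f_\la\|_{L^6}+\sum_{i=0,1}\|\mathcal N^i_\la(f)\|_{L^1}^{1/2},\qquad
[f]_\sigma^2=\sum_\la\la^{2\sigma}c_\la(f)^2 .
\end{gather*}

\section{A Bilinear Estimate}

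\begin{lemma}\label{disp}
We have $\nu_\la\gtrsim\la$, and $\nu_\mu/\nu_\la\les\mu/\la$ for $\mu\le\la$. For real $f$,
\[
\rho^0_\la=f_\la^2,\quad J^0_\la=\nu_\la L(f_\la,f_\la),\quad
\rho^1_\la=L(f^+_\la,\overline{f^+_\la}),\quad J^1_\la=\nu_\la|f_\la^+|^2 .
\]
Moreover, $\|e^{-it\omega(D)}P_\la\varphi\|_{L^6}\les\|\varphi\|_{L^2}$.
\end{lemma}
\begin{proof}
The function $h=\xi^2\coth\xi-\xi$ is odd and analytic. It equals $\xi^3/3+O(\xi^5)$ at $0$, and $\xi^2-\xi$ up to exponentially small terms at $+\infty$. For $\xi>0$,
\[
h''=2\big(\cosh\xi\,(\sinh^2\xi+\xi^2)-2\xi\sinh\xi\big)/\sinh^3\xi>0 .
\]
By scaling, for $\xi>0$ and $j\ge1$,
\[
\omega'(\xi)\sim\xi\omega''(\xi)\sim(1+3/\delta)\,\xi\min(\delta\xi,1),\qquad|\omega^{(j)}(\xi)|\les_j\xi^{1-j}\omega'(\xi),
\]
with the obvious meaning for $\delta=0,\infty$. This gives the bounds for $\nu_\la$ and the formula for $\rho^1_\la$. For $J^0_\la$, write $q=\int_0^1\omega'(\theta\xi+(1-\theta)\xi')\,d\theta$ and cut $\omega'$ off to $|\xi|\les\la$. The truncated function is $O(\nu_\la)$ and its derivative is $O(\nu_\la/\la)$, so its Fourier transform has $L^1$ norm $\les\nu_\la$. The other two formulas are immediate. The $L^6$ bound follows from van der Corput's lemma and the $TT^*$ argument if $\la\ge2$, and from Bernstein's inequality if $\la=1$.
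\end{proof}

\begin{lemma}\label{bil}
There is an absolute dyadic constant $K\ge16$ with the following property. Suppose that the coefficients of $f$ and $g$ satisfy $\|V_\la\|_{L^\infty}\les\Gamma^2\la^{1/2}$ for all $\la$, and that $T\le T_0(\Gamma)$. Then, for $\mu\le\la/K$,
\[
\sup_h\|f_\la\,g_\mu(\cdot+h)\|_{L^2}\les\la^{-1/2}c_\la(f)c_\mu(g),
\]
with a constant independent of $\Gamma$.
\end{lemma}
\begin{proof}
Let $X=\sup_h\|f^+_\la g_\mu(\cdot+h)\|_{L^2}$. Write $\rho^1,J^1,V$ for the quantities attached to $f$ at frequency $\la$. Write $\rho^0,J^0,V'$ for those attached to $g$ at frequency $\mu$, translated by $h$. Then
\[
\frac d{dt}\iint_{x>y}\rho^1(x)\rho^0(y)\,dx\,dy=\int\big(J^1\rho^0-\rho^1J^0+(V'-V)\rho^1\rho^0\big)dx+r(t),
\]
where $r$ contains the terms with $\mathcal N^1_\la(f)$ and $\mathcal N^0_\mu(g)$. The double integral and $\|r\|_{L^1_t}$ are both $\les c_\la(f)^2c_\mu(g)^2$. Integrating in time and using Lemma \ref{disp}, we obtain
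\[
\nu_\la X^2\les(\nu_\mu+\Gamma^2\la^{1/2})X^2+c_\la(f)^2c_\mu(g)^2 .
\]
The first term is absorbed if $K$ is large and $\la\ge\la_0(\Gamma)$. For $\la\le\la_0(\Gamma)$, use Bernstein's inequality, $X\les(T\mu)^{1/2}c_\la(f)c_\mu(g)$, and take $T_0=\la_0^{-2}$.
\end{proof}

Interpolation between $L^6$ and $L^2$ gives $\|f_\la\|_{L^4}\le T^{1/16}c_\la(f)$. Let $n_1\le n_2\le n_3\le n_4$ be dyadic with $n_3\sim n_4$. Pair $n_1$ with $n_3$ and $n_2$ with $n_4$, and estimate each pair in $L^2$ by Lemma \ref{bil}, by Bernstein's inequality or by the $L^4$ bound. This gives
\begin{equation}\label{quad}
\|L(f^1_{n_1},f^2_{n_2},f^3_{n_3},f^4_{n_4})\|_{L^1}\les\Phi\prod_jc_{n_j}(f^j),
\end{equation}
where
\begin{equation}\label{Phi}
\Phi=\begin{cases}\min(n_4^{-1},\,T^{1/16}n_4^{-7/8}),&n_2\le n_3/K,\\
T^{1/8}n_4^{-1/2},&n_1\le n_3/K<n_2,\\
T^{1/4},&n_3/K<n_1.\end{cases}
\end{equation}

\section{Multilinear Estimate}

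Let $u,v\in C([0,T];H^\infty)$ solve \eqref{eq}, and let $w=u-v$. Put $u^\la=\sum_{\mu\le\la/(16K)}u_\mu$. To $u$, $v$ and $w$ we attach, respectively, the coefficients
\[
V_\la=\pm3(u^\la)^2,\qquad\pm3(v^\la)^2,\qquad\pm\big((u^\la)^2+u^\la v^\la+(v^\la)^2\big).
\]
Let $\Gamma_\sigma=[u]_\sigma+[v]_\sigma$ and $\Gamma=\Gamma_{1/2}$. Then $\|V_\la\|_{L^\infty}\les\Gamma^2\log(2\la)$, so Lemma \ref{bil} applies.

\begin{proposition}\label{apriori}
If $T\le T_0(\Gamma)$ and $\sigma\ge1/4$, then
\begin{align}
[u]_\sigma&\les_\sigma\|u(0)\|_{H^\sigma}+T^{1/16}\Gamma^2[u]_\sigma,\label{a1}\\
[w]_{1/4}&\les\|w(0)\|_{H^{1/4}}+T^{1/16}\Gamma^2[w]_{1/4},\label{a2}\\
[w]_\sigma&\les_\sigma\|w(0)\|_{H^\sigma}+T^{1/16}\Gamma^2[w]_\sigma+\Gamma\,\Gamma_\sigma[w]_{1/4}.\label{a3}
\end{align}
\end{proposition}
\begin{proof}
Let $f$ be $u$ or $w$, and write its equation as $\p_tf+i\omega(D)f=F$. For $b=b^i_\la$,
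\[
\mathcal N^i_\la(f)=B_b(F,f)+B_b(f,F)-\p_x\big(V_\la B_b(f,f)\big).
\]
If $F$ is replaced by $\p_x(V_\la f)$, and $\zeta$ is the frequency of $V_\la$, this expression has the symbol
\[
i(\xi+\zeta)b(\xi+\zeta,\xi')-i(\xi'-\zeta)b(\xi,\xi'-\zeta)-i(\xi+\zeta-\xi')b(\xi,\xi').
\]
The symbol vanishes at $\zeta=0$. Hence this part is a finite sum of terms $L(\p_xV_\la,f_{\la'},f_{\la''})$ with $\la',\la''\sim\la$.

Next expand $F-\p_x(V_\la f)$ dyadically. Let $\la_3$ be the frequency of the factor $f$, and $\la_1\le\la_2$ the other two frequencies. If $f=u$, we take $\la_3$ to be the largest. Every term which contributes at frequency $\la$ has $\la_2>\la/(16K)$. So in both parts the derivative costs at most $C\min(\la,\la_2)$. Put $c_\la=c_\la(u)+c_\la(v)$ and $\tilde c_\la(f)=\sum_{\la'\sim\la}c_{\la'}(f)$. By \eqref{quad},
\begin{equation}\label{N}
\|\mathcal N^i_\la(f)\|_{L^1}\les\tilde c_\la(f)E_\la,\qquad
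E_\la=\sum_{\la_1\le\la_2,\ \la_3}\min(\la,\la_2)\,\Phi\,c_{\la_1}c_{\la_2}c_{\la_3}(f).
\end{equation}
In this sum the two largest of the four frequencies are comparable. Integrating $\mathcal N^0_\la$ gives also $\|f_\la\|_{L^\infty L^2}^2\les\|f_\la(0)\|_{L^2}^2+\tilde c_\la(f)E_\la$.

For the $L^6$ norm we use the embedding $V^2\subset U^6$ for right-continuous functions \cite{HHK}. Together with Lemma \ref{disp} and duality, it gives
\[
\|f_\la\|_{L^6}\les\|f_\la(0)\|_{L^2}+\sup_z\Big|\iint Fz_\la\,dx\,dt\Big| .
\]
Here $z=\sum_j1_{I_j}(t)e^{-it\omega(D)}\varphi_j$, the intervals $I_j$ are disjoint, and the $\varphi_j$ are real with $\sum\|\varphi_j\|_{L^2}^2\le1$. Each free solution, with zero coefficients, has $c_\la\les\|\varphi_j\|_{L^2}$. The $L^2$ bounds behind \eqref{quad} can be square summed in $j$, so \eqref{quad} holds with a factor $z_\la$ and with $c_\la(z)$ replaced by $1$. We treat $\p_x(V_\la f)$ with $\Phi\les\la^{-1}$, and find
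\[
\|f_\la\|_{L^6}\les\|f_\la(0)\|_{L^2}+\Gamma^2\tilde c_\la(f)+E_\la .
\]
Summing these estimates in $\la$ gives
\begin{equation}\label{sum}
[f]_\sigma\les\|f(0)\|_{H^\sigma}+T^{1/16}\Gamma^2[f]_\sigma+\|\la^\sigma E_\la\|_{\ell^2}.
\end{equation}

Consider first the part of $E_\la$ with $\la_3\gtrsim\la_2$. For $f=u$ this is all of $E_\la$. Here $n_4\sim\la_3\gtrsim\la$, and $\la_2\sim\la_3$ in the last two cases of \eqref{Phi}. Since $c_\mu\les\Gamma\mu^{-1/2}$, each of the three cases gives
\[
\sum_{\la_1,\la_2}\la_2\,\Phi\,c_{\la_1}c_{\la_2}\les T^{1/16}\Gamma^2 .
\]
This part is therefore $\les T^{1/16}\Gamma^2\sum_{\la_3\gtrsim\la}c_{\la_3}(f)$. By Schur's test it contributes $T^{1/16}\Gamma^2[f]_\sigma$ to \eqref{sum}.

In the remaining part $f=w$, $\la_3\ll\la_2$ and $n_4\sim\la_2\gtrsim\la$. The third case of \eqref{Phi} does not occur, and $\la_1\sim\la_2$ in the second. So this part is
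\[
\les\Gamma[w]_{1/4}\sum_{\la_2\gtrsim\la}\min(1,T^{1/16}\la_2^{1/8})\,c_{\la_2}.
\]
The second entry of the minimum gives \eqref{a2}, and the first gives \eqref{a3}.
\end{proof}

\section{Proof of Theorem \ref{t1}}

By the symmetry $(x,t)\mapsto(-x,-t)$ it suffices to consider $t\ge0$. For $H^\infty$ data the classical energy method gives a unique smooth solution, which continues as long as its $H^2$ norm stays bounded (see \cite{ABFS,Ka}). Take two such solutions with data bounded by $R$ in $H^{1/2}$. The quantity $\Gamma$ is continuous in $T$, and its limit as $T\to0$ is $\les R$. By \eqref{a1} for $u$ and $v$ and a continuity argument, $\Gamma\les R$ for $T\le T(R)$.

Divide $[0,T(R)]$ into subintervals, whose number depends only on $R$ and $s$, on which the terms with $T^{1/16}$ in Proposition \ref{apriori} can be absorbed. Then \eqref{a1} gives (d). The case $s=2$ shows that smooth solutions exist up to time $T(R)$. Next, \eqref{a2} and \eqref{a3} give (c). For general $u_0$, the solutions with data $\sum_{\mu\le\la}P_\mu u_0$ form a Cauchy sequence in $C([0,T];H^s)$ by (c). Their limit solves \eqref{eq}, since $H^{1/2}\subset L^3$. All four statements follow. \qed

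\begin{proof}[Proof of Corollary \ref{c1}]
For $\delta>0$ the quantities \eqref{cons} are continuous on $H^{1/2}$, so they are conserved. We have $\omega_\delta(\xi)/\xi\ge(1+3/\delta)(|\xi|-1/\delta)$. This bounds $\|u(t)\|_{H^{1/2}}$ in the defocusing case. In the focusing case we also use the sharp Gagliardo--Nirenberg inequality (see \cite{MP}),
\[
\int u^4\,dx\le2\,\|Q\|_{L^2}^{-2}\|u\|_{L^2}^2\,\||D|^{1/2}u\|_{L^2}^2 .
\]
Now iterate Theorem \ref{t1}. For $\delta=0$, the real mKdV equation of either sign is globally well-posed in $H^s$ for $s>1/4$ by \cite{CKSTT}.
\end{proof}

\section{Approximate Solutions}

In this section and the next, the sign is $+$ and $0<\delta<\infty$. After rescaling $x,t,u$ and passing to a moving frame, \eqref{eq} becomes
\begin{equation}\label{eq1}
\p_tu+i\omega(D)u=\p_x(u^3),\qquad\omega(\xi)=\xi^2\coth\xi .
\end{equation}
Fix $0\le s<1/2$. Choose $0<\epsilon\le\min\{1/250,(1/2-s)/30\}$ with $1/\epsilon$ an integer, and let $m=75/\epsilon$ and $M=50m$. For large $N$ put
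\[
\La=N^\epsilon,\qquad\kappa=\La^{25}\le N^{1/10},\qquad a=\kappa N^{-1/2},\qquad d=N^{-12}.
\]
The following proposition produces a given low frequency difference of size $N^{-25}$ from an initial difference of size $N^{-m}$.

\begin{proposition}\label{step}
Let constants $K_0,K_1,\dots$ be given, and let $N$ be sufficiently large. Let $\phi,\tilde\phi$ be smooth, real and supported in $|x|\le\La/2$, with
\begin{equation}\label{hyp}
|\p_x^j\phi|\le K_j\La^j,\qquad|\p_x^j(\tilde\phi-\phi)|\le K_jN^{-25}\La^j\qquad(j\ge0).
\end{equation}
Then there are $T\le\La^{-1}$ and smooth real functions $U,\tilde U$ on $\R\times[0,T]$, supported in $|x|\le N$, with the following properties.

(a) Both solve \eqref{eq1} with an error of norm at most $N^{-M}$ in $L^\infty_tL^2_x$.

(b) $\|U(t)-\phi\|_{H^s\cap L^\infty}\le\La^{-1}$, $|\p_x^jU|\le C_jN^j$ and $\int_0^T\|\p_x(U^2)\|_{L^\infty}dt\le8m\log N$. The same bounds hold for $\tilde U$.

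(c) $|U(x,T)-\phi(x)|+|\tilde U(x,T)-\tilde\phi(x)|\le N^{-M}$ for $x\le\La$.

(d) $\|\tilde U(0)-U(0)\|_{L^\infty}\le N^{-m}$ and $\|\tilde U(0)-U(0)\|_{L^2}\ge N^{-m-13}$.

The constants $C_j$ and the lower bound on $N$ depend only on $s$, $\epsilon$ and $(K_j)$.
\end{proposition}

The proof occupies the rest of this section. Translate so that $\phi$ and $\tilde\phi$ are supported in $[\La,2\La]$. We use the time $\tau=Nt$, shifted to run over $[\tau_*,\tau_1]$, where
\[
\tau_0=-3\La,\qquad\tau_1=15\La,\qquad\tau_*=\tau_0-N\kappa^{-2}\sigma_*,\qquad\sigma_*=\tfrac m4\log N .
\]
A packet of frequency $3N$ amplifies the initial difference on $[\tau_*,\tau_0]$. On $[\tau_0,\tau_1]$ it crosses $\phi$, together with packets of frequencies $N$ and $4N$ which are the same for $U$ and $\tilde U$.

Let $y=x-6\tau$ and $Y=\p_\tau+6\p_x$. We write
\[
F=\OO(r)\ \text{ if }\ |\p_x^iY^jF|\le C_{ij}\,r\La^{5i+j},\qquad
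F=\OO_*(r)\ \text{ if }\ |\p_x^i\p_\tau^jF|\le C_{ij}\,r\La^{i+j},
\]
for all $i,j\ge0$. Every iteration below is stopped after a number of steps independent of $N$, and constants may depend on that number. An error is \emph{negligible} if it can be made $\OO(N^{-M'})$, for any prescribed $M'$, by taking enough steps.

\medskip\noindent{\bf The amplitude equations.}
For a \emph{mode} $\alpha=(k,l,n)\in\Z^3$ let $\theta_\alpha=N(kx-l\tau)+n\kappa y$. We look for finite sums $U=\sum U_\alpha e^{i\theta_\alpha}$, with $U_{-\alpha}=\overline{U_\alpha}$, which solve up to negligible errors
\begin{equation}\label{sys}
\mathcal D_\alpha U_\alpha=\mathcal M_\alpha(U^3)_\alpha,\qquad
(U^3)_\alpha=\sum_{\alpha_1+\alpha_2+\alpha_3=\alpha}U_{\alpha_1}U_{\alpha_2}U_{\alpha_3}.
\end{equation}
Here
\begin{gather*}
\mathcal D_\alpha=\p_\tau+2|k|\p_x+i\Delta_\alpha+iN^{-1}\mathcal Q_\alpha,\qquad
\mathcal M_\alpha=ik+N^{-1}(in\kappa+\p_x),\\
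\Delta_\alpha=(k|k|-l)N+(2|k|-6)n\kappa .
\end{gather*}
We take $\mathcal Q_\alpha=\sgn(k)(n\kappa+D)^2$ if $k\ne0$, and $\mathcal Q_\alpha=\omega_N(n\kappa+D)$ if $k=0$. To define $\omega_N$, write $\omega(D)f=(1+D^2)^2(\mathcal K*f)$. Analyticity of $\omega$ gives $|\mathcal K(x)|\les e^{-|x|/2}$, and $\omega_N(D)$ is obtained by restricting $\mathcal K$ to $|x|\le\La^{1/2}$.

Suppose that the amplitudes are $\OO(1)$ and supported in $|x|\les N$. Since $\omega(\xi)-\xi|\xi|$ decays exponentially and $\La^5\le\kappa\le N^{1/10}$, a solution of \eqref{sys} with negligible error then satisfies (a).

Call $\alpha$ \emph{free} if $l=k|k|$ and either $n=0$ or $|k|=3$. Then $\Delta_\alpha=0$. All other modes are \emph{bound}, and have $|\Delta_\alpha|\gtrsim\kappa$. A mode with $l\ne k|k|$ is \emph{strongly bound}, and has $|\Delta_\alpha|\gtrsim N$.

\medskip\noindent{\bf The amplifying packet.}

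\begin{lemma}\label{amp}
On $[\tau_*,\tau_0+1]$ there are solutions $U^A,\tilde U^A$ of \eqref{sys} with negligible error. They are supported in $|y|\le1$ and contain only modes $(3p,9p,n)$ with $p$ odd. Their amplitudes are $\OO(a)$, and they have the following properties.

(i) Both functions are bounded by $2a$, and their $x$-derivatives by $7Na$.

(ii) At $\tau=\tau_0$, the only amplitude of $U^A$ with $p=1$ is $A(y)$, in the mode $(3,9,1)$. The amplitudes $S_n(y)$ of $\tilde U^A-U^A$ in the modes $(3,9,n)$ are supported in $|y|\le\La^{-5}$. They are $\OO(d)$ for $n=-1,3$ and $\OO(Nd^2)$ for other $n$. The number $I=\int\overline{AS_{-1}}\,dy$ satisfies $|I|\sim ad\La^{-5}$.

(iii) At $\tau=\tau_*$, the difference $\tilde U^A-U^A$ satisfies the bounds in Proposition \ref{step}(d).
\end{lemma}
\begin{proof}
Use the variables $y$ and $\sigma=\kappa^2(\tau-\tau_0)/N\in[-\sigma_*,1]$. Introduce the trigonometric polynomials $Z_p=a^{-1}\sum_nU_{(3p,9p,n)}e^{in\vartheta}$. In this proof $O(r)$ means that $\p_y^i\p_\sigma^j$ of each coefficient is bounded by $C_{ij}r\La^{5i}$. This implies $\OO(r)$, because $Y=\kappa^2N^{-1}\p_\sigma$. For $p=1$ the system reads
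\begin{equation}\label{nls}
\p_\sigma Z_1+i(D_\vartheta+\kappa^{-1}D_y)^2Z_1=\big(3i+N^{-1}(\kappa\p_\vartheta+\p_y)\big)\big(3|Z_1|^2Z_1+\cdots\big),
\end{equation}
where each omitted term has a factor $Z_p$ with $|p|\ge3$. The modes with $|p|\ge3$ are strongly bound.

Take $\zeta\in C_c^\infty(-1,1)$ with $0\le\zeta\le2/3$ and $\zeta=2/3$ on $[-1/2,1/2]$. Let $\varphi=\vartheta+(9\zeta(y)^2-1)\sigma$. Then $Z^0=\zeta e^{i\varphi}$ solves $\p_\sigma Z+iD_\vartheta^2Z=9i|Z|^2Z$. The linearization $\mathcal L$ of this equation at $Z^0$ is
\[
e^{-i\varphi}\mathcal L(e^{i\varphi}w)=\p_\sigma w+i(D_\vartheta^2+2D_\vartheta)w-9i\zeta^2(w+\bar w).
\]
For fixed $y$, solutions of the homogeneous equation satisfy $\p_\sigma\|w\|_{L^2_\vartheta}\le9\zeta^2\|w\|_{L^2_\vartheta}\le4\|w\|_{L^2_\vartheta}$. Those independent of $\vartheta$ are $w_0+18i\zeta^2\sigma\re w_0$. In both cases each $y$-derivative of the propagator costs at most $C\log N$, by Duhamel's formula or by the explicit formula. Let $\mathcal L^{-1}$ be the solution operator with zero data at $-\sigma_*$. It follows that
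\[
\mathcal L^{-1}:O(re^{4\sigma})\to O(re^{4\sigma}\log N),
\]
and that $\mathcal L^{-1}:O(r)\to O(r\log^2N)$ on multiples of $e^{i\vartheta}$.

To construct $U^A$, take as unknowns $Z_1-Z^0$ and $N^{1/2}Z_p$ for $p\ge3$, with only the modes $n=p$ present. Solve \eqref{nls} with $\mathcal L^{-1}$, and the other equations by dividing by $i\Delta_\alpha$. Every term on the right is then either at least quadratic in the unknowns, or carries a factor $\les\La^5/\kappa$. So on unknowns of size $O(\La^{-2})$ each iteration gains a factor $\La^{-1}$. This gives a solution $Z$ with negligible error and with $Z_1=Z^0+O(\La^{-2})$.

Now fix $0\le\chi\in C_c^\infty(-1,1)$, $\chi\not\equiv0$, and put
\[
z^0=\frac da\,\chi(\La^5y)\,e^{i\varphi}e^{4\sigma+i\pi/4}\cos(2\vartheta-4\sigma).
\]
Since $9\zeta^2=4$ on its support, a direct calculation gives $\mathcal Lz^0=0$. We look for $\tilde Z=Z+z$. Subtract the equations for $Z$ from those for $\tilde Z$, and iterate as before with $z_1=z^0+\mathcal L^{-1}(\cdots)$. We now work in the class $O(da^{-1}e^{4\sigma})$. All terms contain $z$, and each iteration again gains $\La^{-1}$. Hence $\tilde Z$ has negligible error, and
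\[
z_1=z^0+O(\La^{-1}da^{-1}e^{4\sigma}),\qquad z_p=O(\La^{-1}da^{-1}e^{4\sigma})\quad(p\ge3).
\]
All operations are local in $y$, which gives the supports. The iterates are polynomials in $d$. Their linear part contains only modes with $n-p=\pm2$, and the rest is $O(\La d^2a^{-2})$. This gives the bounds on $S_n$. The estimate of $I$ and statements (i) and (iii) follow from the formulas for $Z^0$ and $z^0$, since $e^{-4\sigma_*}=N^{-m}$.
\end{proof}

\noindent{\bf The collision.}
Fix a real function $B=\OO_*(N^{-1})$, supported in $[1,5\La]$ and equal to $N^{-1}$ on $[2,4\La]$. Two more functions $v$ and $g$ will be chosen later. We call them \emph{admissible} if $v$ is real and, for some $0<c<1$ independent of $N$,
\[
v=\OO_*(N^{-1/2}),\quad\operatorname{supp}v\subset[c\La,5\La],\qquad
g=\OO_*(\La N^{-6}),\quad\operatorname{supp}g\subset[-2\La,-c\La].
\]
Write $U=\phi+W$, with $\phi$ in the mode $0$. Define
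\[
\mathcal P_\alpha=\begin{cases}\p_\tau+2|k|\p_x-3ik\phi^2,&\alpha\text{ free},\\ i\Delta_\alpha,&\alpha\text{ bound},\end{cases}
\qquad\mathcal E_\alpha=\mathcal P_\alpha-\mathcal D_\alpha+3\mathcal M_\alpha\phi^2 .
\]
For free modes, $\mathcal P_\alpha^{-1}$ is the inverse with zero data at $\tau_0$. Let $G(x)=\exp(\frac{3i}2\int_{-\infty}^x\phi^2)$, which is $\OO_*(1)$. For free modes $\mathcal P_\alpha=G^{\sgn k}(\p_\tau+2|k|\p_x)G^{-\sgn k}$. We solve \eqref{sys} in the form
\begin{equation}\label{fix}
W_\alpha=W^0_\alpha+\mathcal P_\alpha^{-1}\big(\mathcal E_\alpha W_\alpha+\mathcal M_\alpha(3\phi W^2+W^3)_\alpha\big).
\end{equation}
Here $W^0$ is the sum of the following \emph{leaves} and of the conjugates of the first four, placed in the opposite modes.
\[
\begin{array}{lll}
\text{leaf}&\text{mode}&\text{size}\\ \hline
G(x)A(x-6\tau)&(3,9,1)&a\\
G(x)S_n(x-6\tau)&(3,9,n)&d\text{ or }Nd^2\\
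G(x)B(x-2\tau)&(1,1,0)&N^{-1}\\
G(x)g(x-8\tau)&(4,16,0)&\La N^{-6}\\
v(x)&0&N^{-1/2}\\
(\tau-\tau_0)N^{-1}\big(\p_x(\phi^3)-i\omega_N(D)\phi\big)\quad&0&\La^5N^{-1}
\end{array}
\]
The leaves $S_n$ are included for $\tilde U$ and omitted for $U$.

Iterating \eqref{fix} produces \emph{trees}. A tree is a leaf, or is formed from trees $\TT_j$ at a linear, quadratic or cubic \emph{node}:
\[
\mathcal P_\alpha^{-1}\mathcal E_\alpha\TT_1,\qquad
3\mathcal P_\alpha^{-1}\mathcal M_\alpha(\phi\TT_1\TT_2),\qquad
\mathcal P_\alpha^{-1}\mathcal M_\alpha(\TT_1\TT_2\TT_3).
\]
Its mode $\alpha$ is the sum of the modes of the $\TT_j$. We give a linear node the cost $\La^{-20}$. A nonlinear node costs $\La^6/N$ if its mode is $0$, $1/N$ if its mode is strongly bound, and $\La$ otherwise. The \emph{size} $|\TT|$ is the product of the costs of the nodes and the sizes of the leaves. Every leaf has size at most $\La^{-100}$, and there are fewer nonlinear nodes than leaves.

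A tree is \emph{pure} if all its leaves have mode $0$, or if it has no quadratic node and its leaves all belong to one of the three families $\{A,S_n\}$, $\{B\}$, $\{g\}$. Pure trees of these three families stay in the strips
\[
|x-6\tau|\le1,\qquad1\le x-2\tau\le5\La,\qquad-2\La\le x-8\tau\le-c\La .
\]
Indeed, their free modes have $|k|=3,1,4$, respectively, and no mode with $k=0$ occurs. Pure trees with leaves of mode $0$ stay within $O(\La^{1/2})$ of $[0,5\La]$. These four regions are disjoint for $\tau\le\tau_0+1$, so all other trees vanish for such $\tau$.

\begin{lemma}\label{trees}
Let $v,g$ be admissible. On $[\tau_0,\tau_1]$ each tree is $\OO(|\TT|)$. Moreover:

(i) a tree of nonzero mode vanishes for $x\le7\La$, $\tau\ge14\La$;

(ii) a tree of mode $0$ is supported in $x\ge c\La/5$;

(iii) a tree of mode $0$ is $\OO_*(|\TT|)$ for $x\le6\La$, $\tau\ge14\La$.
\end{lemma}
\begin{proof}
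In the class $\OO$, the operator $\mathcal E_\alpha$ costs $\kappa^2/N$ for free modes and $\La^5$ for bound modes. The operator $\mathcal M_\alpha$ costs $1$, and $\mathcal M_0$ costs $\La^5/N$. Integration along characteristics costs $\La$. It commutes with $\p_x$, and it commutes with $Y$ up to a boundary term at $\tau_0$. This term vanishes for trees which are not pure. For pure trees of the family $\{A,S_n\}$ the integration is along $Y$ itself. The other pure trees can be estimated in the smaller class $\OO_*$. This proves the first assertion.

(i) The leaves of nonzero mode are supported in $x\ge2\tau-20\La$. A node of nonzero mode has a child of nonzero mode, and it either transports with speed at least $2$ or enlarges supports by at most $\La^{1/2}$. So all these trees are supported in $x>2\tau-21\La$.

(ii) No node moves supports to the left by more than $\La^{1/2}$. This settles trees with a quadratic node or a leaf of mode $0$. Any other tree has an odd number of leaves. Since $(1,1)$ and $(3,9)$ are linearly independent, such a tree of mode $0$ has a leaf of the family $\{g\}$. It also has a leaf of another family. At the top of a minimal subtree containing both kinds, a pure $g$-tree is multiplied by a tree without $g$.

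The latter is supported in $x\ge\min(6\tau,2\tau)-1$. Indeed, the strips of $A$ and $B$ meet only in $\{\tau\ge0,\ x\ge2\tau\}$, and this set is preserved because all modes involved have odd $k$. On the support of the product we also have $x\le8\tau-c\La$. Hence $\tau\ge(c\La-1)/6$ and $x\ge c\La/4$ there, which proves (ii).

(iii) We use induction, allowing the region to shrink by $\La^{1/2}$ at each node. By (i), $\p_\tau\TT$ vanishes in the region unless all children have mode $0$. So $\p_\tau\TT=\OO_*(|\TT|)$ there. Since $6\p_x=Y-\p_\tau$, each derivative of order $j$ of $\TT$ is a combination of $Y^j\TT$ and of derivatives of order $j-1$ of $\p_\tau\TT$.
\end{proof}

Let $W$ be the sum of all trees in which the leaves and linear nodes number at most $J$ in total. A tree with $j$ of them has size at most $\La^{-20j}$. So for large $J$, $\phi+W$ solves \eqref{sys} on $[\tau_0,\tau_1]$ with negligible error.

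At $\tau=\tau_1$ and for $x\le5\La$, only the mode $0$ remains. Let $\mathcal R(v,g)$ be the sum, at this time, of the trees of mode $0$ without leaves $S_n$ or $\overline{S_n}$. Let $\mathcal S(v,g)$ be the sum of the other trees of mode $0$. Thus $U=\phi+\mathcal R$ and $\tilde U=\phi+\mathcal R+\mathcal S$ there. Put
\[
\mu=N^{-10}|I|\sim\La^{20}N^{-45/2}.
\]

\begin{lemma}\label{resp}
For $x\le5\La$ we have $\mathcal R=v+\mathcal R'$ and $\mathcal S=\mathcal Ag+\mathcal S'$. Here $\mathcal R'$ and $\mathcal S'$ are finite sums of real-multilinear expressions in $v$ and $g$, constant terms included. On admissible arguments these expressions are $\OO_*(\La^{-1}N^{-1/2})$ and $\OO_*(\La^{-1}\mu)$, respectively. For an absolute constant $\gamma\in\R$,
\begin{gather}
\mathcal Ag=N^{-2}\p_x\Big(9\re\Theta+\gamma\,\phi\int_{-\infty}^x\phi\,\im\Theta\Big),\label{A}\\
\Theta(x)=\frac{G(x)}6\int\overline{AS_{-1}}(y)\,B\Big(\frac{2x+y}3\Big)^2g\Big(\frac{4y-x}3\Big)dy.\label{Theta}
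\end{gather}
\end{lemma}
\begin{proof}
By Lemma \ref{trees}(iii) it suffices to estimate sizes. A tree of mode $0$ either contains a nonlinear node of mode $0$, or is a chain of linear nodes above a leaf of mode $0$. This gives the claim for $\mathcal R$.

Consider a tree in $\mathcal S$. If it has two $S$-leaves, or one with $n\ne-1,3$, its size is at most $Nd^2\le\mu/\La$. If it has two $g$-leaves, its size is at most $\La^4N^{-24}\le\mu/\La$. So assume that it has exactly one $S$-leaf, with $n\in\{-1,3\}$, and at most one $g$-leaf. Let $p,b,e$ count the leaves of the families $\{A,S_n\}$, $\{B\}$, $\{g\}$, with conjugates counted negatively. Since the mode is $0$,
\[
3p+b+4e=9p+b+16e=0,\qquad p=\pm2 .
\]
The last equation comes from the third component of the mode. Up to conjugation, $(p,b,e)=(-2,2,1)$. In particular the tree has an $A$-leaf and two $B$-leaves.

Such a tree has a strongly bound nonlinear node. To see this, note that four reals with $\sum k_j=\sum k_j|k_j|=0$ split into two opposite pairs. (If three are nonnegative, or three are nonpositive, two of those must vanish. Otherwise two pairs of positive numbers have equal sums and equal sums of squares.) Suppose that all nodes had $l=k|k|$, and regard $\phi$ as having $k=0$. By induction, the signed number of $g$-leaves of a subtree would be $\pm1$ if $k=\pm4$, and $0$ otherwise. This contradicts $e=1$.

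The size of the tree is therefore at most
\[
\La^2\cdot\La^6N^{-1}\cdot N^{-1}\cdot ad\cdot N^{-2}\cdot\La N^{-6}\sim\La^{14}\mu .
\]
A sixth leaf, a linear node or a second strongly bound nonlinear node gains at least $\La^{-20}$, and we put such trees in $\mathcal S'$. The remaining trees have the five leaves $W_1,\dots,W_5$ given by $B,B,g,\bar A,\overline{S_{-1}}$, with
\[
(k_1,\dots,k_5)=(1,1,4,-3,-3).
\]
In them we may replace $\mathcal M_\alpha$ by $ik$ for $k\ne0$, and $\Delta_\alpha$ by $(k|k|-l)N$ at the strongly bound node. The errors have relative size $\kappa/N$, and the proof of Lemma \ref{trees} applies to them. Let $\Pi=W_1\cdots W_5$. For $x\le5\La$ we have $\int_{\tau_0}^{\tau_1}\Pi\,d\tau=\Theta$.

The pairs of leaves have the following modes.
\[
\begin{array}{c|ccccc}
\text{pair}&(1,1)&(1,4)&(1,-3)&(4,-3)&(-3,-3)\\ \hline
\text{number}&1&2&4&2&1\\
(k,l)&(2,2)&(5,17)&(-2,-8)&(1,7)&(-6,-18)\\
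k/(k|k|-l)&1&5/8&-1/2&-1/6&1/3
\end{array}
\]
Every pair is strongly bound. So is the complementary triple, which has the same ratio $k/(k|k|-l)$. Since only one node is strongly bound, there are two kinds of trees.

In the first kind, a cubic top node joins two leaves and a cubic node of three leaves. The sum of the ten ratios is
\begin{equation}\label{quarter}
1+\tfrac54-2-\tfrac13+\tfrac13=\tfrac14\ne0 .
\end{equation}
Each node has $6$ orderings, and the two $B$-leaves are identical. So these trees add up to $\frac{36}2\cdot\frac14N^{-2}\p_x\Theta$.

In the second kind, a quadratic top node joins a leaf $W_j$ and a tree of the other four leaves. Let $\TT_j$ be the sum of the latter trees. Each contains exactly one quadratic node, and the strongly bound node contributes a real multiple of $N^{-1}$. Hence
\[
(\p_\tau+2|k_j|\p_x+3ik_j\phi^2)\TT_j=i\gamma_jN^{-1}\phi\prod_{i\ne j}W_i,\qquad\gamma_j\in\R .
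\]
The potentials cancel in the product, so $(\p_\tau+2|k_j|\p_x)(W_j\TT_j)=i\gamma_jN^{-1}\phi\Pi$. For $x\le5\La$ the product vanishes at $\tau_0$ and at $\tau_1$. Therefore
\[
\int_{\tau_0}^{\tau_1}W_j\TT_j\,d\tau=\frac{i\gamma_j}{2|k_j|N}\int_{-\infty}^x\phi\,\Theta .
\]
The top node multiplies this by $6\phi$ and applies $N^{-1}\p_x$. Adding the conjugate trees gives \eqref{A}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{step}]
We first choose $v$ and $g$. Let $X_j=(3+2^{1-j})\La$. We claim that for each $j\ge0$ there is an admissible pair such that, for $x\le X_j$,
\[
e_1:=\mathcal R(v,g)=\OO_*(\La^{-j}N^{-1/2}),\qquad
e_2:=\mathcal S(v,g)-(\tilde\phi-\phi)=\OO_*(\La^{-j}\mu).
\]
For $j=0$ take $v=g=0$, and use Lemma \ref{resp} and $N^{-25}\le\mu$. Given the pair for $j$, choose a real cutoff $\chi_j=\OO_*(1)$ which equals $1$ for $x\le X_{j+1}$ and $0$ for $x\ge X_j$. Define
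\[
v'=-\chi_je_1,\qquad\tfrac32N^{-4}I\,G(x)\,g'(-x/3)=H(x):=-\chi_j(x)\int_{-\infty}^xe_2 .
\]
By Lemma \ref{trees}(ii), the pair $(\La^jv',\La^jg')$ is admissible, with a smaller $c$. In \eqref{Theta} for $g'$ we have $|y|\le\La^{-5}$, and $B=N^{-1}$ on the support of the integrand. The mean value theorem gives
\[
9N^{-2}\Theta=H+\OO_*(\La^{-j-3}\mu).
\]
The function $H$ is real, so only the error enters the second term of \eqref{A}. The integral and the derivative there each cost $\La$. Hence $\mathcal Ag'=-e_2+\OO_*(\La^{-j-1}\mu)$ for $x\le X_{j+1}$. By multilinearity, replacing $(v,g)$ by $(v+v',g+g')$ changes $\mathcal R'$ by $\OO_*(\La^{-j-1}N^{-1/2})$ and $\mathcal S'$ by $\OO_*(\La^{-j-1}\mu)$. This proves the claim. Taking $j$ large and undoing the translation gives (c).

Next we extend $U$ and $\tilde U$ to $[\tau_*,\tau_0]$. This interval has length $\ell\le N\La^{-49}$. Extend the trees which are not pure by zero. Define the pure trees outside the family $\{A,S_n\}$ by the same formulas as before, and estimate them in $\OO_*$. For leaves of mode $0$, each node costs at most $\ell\La^4/N\le\La^{-45}$, and each leaf has size at most $\La^{-45}$. For $B$ and $g$, a linear node costs at most $\La^{-45}$. A cubic node costs at most $\ell$, but it adds two leaves of size at most $N^{-1}$. So these three sums solve their equations with negligible error.

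On $[\tau_0,\tau_0+1]$, the function $U^A$ satisfies \eqref{fix}, with only the leaves of its own family, up to a negligible error. Substituting this identity repeatedly into itself shows that $U^A$ differs negligibly from the sum of the pure trees of that family. The same holds for $\tilde U^A$. We join these sums to $U^A$ and $\tilde U^A$ by a cutoff in $\tau$ on this interval, and use $U^A$ and $\tilde U^A$ for $\tau\le\tau_0$. The four pieces have disjoint supports for $\tau\le\tau_0+1$, so (a) follows. At $\tau_*$ we have $\tilde U-U=\tilde U^A-U^A$, which gives (d).

The total time is $T=\sigma_*\kappa^{-2}+18\La/N\le\La^{-1}$, and the supports lie in $|x|\les\ell+\La\ll N$. At each time the amplitudes are supported on a set of measure $\les\La$. They are $\OO(a)$ in nonzero modes, and the mode $0$ of $U-\phi$ is $\OO(\La^{-45})$. Hence
\[
\|U-\phi\|_{H^s}\les\La^{1/2}aN^s+\La^{-40}\les\La^{-4},
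\]
and the pointwise bounds in (b) follow too. For $\tau\le\tau_0$, Lemma \ref{amp}(i) and the disjoint supports give $|\p_x(U^2)|\le28\kappa^2$. This contributes at most $28\sigma_*=7m\log N$ to the integral in (b). For $\tau\ge\tau_0$ we have $|\p_x(U^2)|\les Na$, which contributes $O(a\La)=o(1)$. The same estimates hold for $\tilde U$.
\end{proof}

\section{Ill-posedness Result}

At its final time, each step of the cascade leaves uncontrolled waves far to the right. The next lemma shows that they do not disturb later steps. Let $\rho_N(x)=1-\tanh(x/N)$.

\begin{lemma}\label{stab}
There is an absolute constant $\varepsilon_1>0$ such that the following holds for large $N$. Let $U$ be either function in Proposition \ref{step}, and let $u\in C([0,T];H^\infty)$ solve \eqref{eq1}. Assume that $\|u\|_{L^\infty L^2},\|U\|_{L^\infty L^2}\le\varepsilon_1$, and put $e(t)=\int\rho_N(u-U)^2dx$. If $e(0)\le N^{2-2M}$, then $e(t)\le N^{-3M/2}$ on $[0,T]$.
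\end{lemma}
\begin{proof}
Let $\beta=1/N$, $\rho=\rho_N$, $w=u-U$ and $f=w\sech(\beta x)$. Then $\|f\|_{L^2}^2\le2e$. We have $w=f\cosh(\beta x)$ and $w\tanh(\beta x)=f\sinh(\beta x)$. Since $i\omega(D)$ is real and skew-adjoint,
\begin{align*}
-2\int\rho w\,i\omega(D)w\,dx&=\int f\,e^{\beta x}\,i\omega(D)(e^{-\beta x}f)\,dx\\
&=-\frac1{2\pi}\int\im\omega(\xi+i\beta)\,|\hat f|^2d\xi\le-c\beta\|f\|_{H^{1/2}}^2 .
\end{align*}
The calculation is valid for $w\in C_c^\infty$, and the inequality extends by density. For the last step, $\omega''$ is bounded in $|\im\xi|\le1$, and $\omega'(\xi)\ge\xi\coth\xi\gtrsim1+|\xi|$ for real $\xi$.

The nonlinear terms contribute to $e'$ the quantity
\[
\int\Big(3\rho\,\p_x(U^2)w^2-3\rho'U^2w^2+(2\rho\,\p_xU-4\rho'U)w^3-\tfrac32\rho'w^4\Big)dx .
\]
On the support of $U$ we have $|w|\sim|f|$. By the inequality $\|f\|_{L^4}^2\les\|f\|_{L^2}\|f\|_{H^{1/2}}$, the cubic term is at most
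\[
CN\|f\|_{L^3}^3\le CNe\|f\|_{H^{1/2}}\le\tfrac c4\beta\|f\|_{H^{1/2}}^2+CN^3e^2 .
\]
Apply the same inequality with a partition of unity at unit scale, on which $\sech(\beta x)$ is essentially constant. This bounds the quartic term by $C\beta\|w\|_{L^2}^2\|f\|_{H^{1/2}}^2$, which is absorbed if $\varepsilon_1$ is small. With Proposition \ref{step}(a) we obtain
\begin{equation}\label{gron}
e'+\tfrac c2\beta\|f\|_{H^{1/2}}^2\le\big(3\|\p_x(U^2)\|_{L^\infty}+2+CN^3e\big)e+2N^{-2M}.
\end{equation}
By Proposition \ref{step}(b), Gronwall's inequality and a continuity argument, $e(t)\le N^{25m-2M}=N^{-3M/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Decrease $\varepsilon_1$ so that Corollary \ref{c1} applies to data of $L^2$ norm at most $\varepsilon_1$. Fix any real $\phi_0=\tilde\phi_0\in C_c^\infty$ with $\|\phi_0\|_{L^2}<\varepsilon_1/2$. Let $N_1$ be large, and put
\[
N_{j+1}=N_j^{3/\epsilon},\qquad\La_j=N_j^\epsilon .
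\]
Then $\La_{j+1}=N_j^3$ and $N_{j+1}^{-25}=N_j^{-m}$. Choose a real $\chi\in C_c^\infty(-1,1)$ with integral $1$ and vanishing moments of orders $1,\dots,M+2$. Set
\[
K_i=\|\phi_0\|_{C^i}+(\|\phi_0\|_{L^\infty}+1)\|\chi^{(i)}\|_{L^1}.
\]

Given $\phi_{j-1}$ and $\tilde\phi_{j-1}$, apply Proposition \ref{step} with $N=N_j$ to get $T_j,U_j,\tilde U_j$. Let $\phi_j$ and $\tilde\phi_j$ be the convolutions of $U_j(0)$ and $\tilde U_j(0)$ with $N_j^2\chi(N_j^2x)$. By (b) and Taylor's formula, the convolution changes each function by at most $N_j^{-M}$ in $H^1$. Therefore
\begin{equation}\label{cauchy}
\|\phi_j-\phi_{j-1}\|_{H^s\cap L^\infty},\ \|\tilde\phi_j-\phi_{j-1}\|_{H^s\cap L^\infty}\le2\La_j^{-1},\qquad
\|\tilde\phi_j-\phi_j\|_{L^2}\ge\tfrac12N_j^{-m-13}.
\end{equation}
For large $N_1$ it follows that all $U_j,\tilde U_j$ are bounded by $\|\phi_0\|_{L^\infty}+1$, and that all these functions have $L^2$ norm at most $\varepsilon_1$. Placing the derivatives on $\chi$ and using (d), we see that $\phi_j,\tilde\phi_j$ satisfy \eqref{hyp} for $N=N_{j+1}$, with the same $K_i$. They are supported in $|x|\le N_j+1\le\La_{j+1}/2$. So the construction continues.

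By \eqref{cauchy}, $\phi_n$ and $\tilde\phi_n$ have a common limit $u_0$ in $H^s$. This limit is arbitrarily close to $\phi_0$ when $N_1$ is large, which gives the density assertion.

Let $u_n,\tilde u_n$ be the global smooth solutions with data $\phi_n,\tilde\phi_n$, and let $t_{n,j}=\sum_{j<i\le n}T_i$. We claim that
\begin{equation}\label{shadow}
\int\rho_{N_j}\big(u_n(t_{n,j})-\phi_j\big)^2dx\le N_j^{-2M}\qquad(1\le j\le n),
\end{equation}
and likewise for $\tilde u_n$ and $\tilde\phi_j$. This is trivial for $j=n$. If it holds for some $j\ge2$, then Lemma \ref{stab} applies to $u_n(t_{n,j}+\cdot)$ and $U_j$. We have $\rho_{N_{j-1}}\le2\rho_{N_j}$, and $\rho_{N_{j-1}}\le2e^{-2N_{j-1}^2}$ for $x\ge\La_j$. By (c), the left side of \eqref{shadow} for $j-1$ is thus at most
\[
C\big(N_j^{-3M/2}+N_j^{1-2M}+e^{-2N_{j-1}^2}\big)\le N_{j-1}^{-2M}.
\]
This proves the claim.

Given $T>0$, choose $j$ with $\sum_{i>j}T_i<T$. Let $\psi=(\tilde\phi_j-\phi_j)/\|\tilde\phi_j-\phi_j\|_{L^2}$. Since $\rho_{N_j}\gtrsim1$ on the support of $\psi$, \eqref{cauchy} and \eqref{shadow} give
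\[
\int(\tilde u_n-u_n)(t_{n,j})\,\psi\,dx\ge\tfrac12N_j^{-m-13}-CN_j^{-M}\ge\tfrac14N_j^{-m-13}\qquad(n\ge j).
\]
This is \eqref{sep}. The times $t_{n,j}$ converge as $n\to\infty$, so the conclusion survives the return from \eqref{eq1} to \eqref{eq}.

Finally, \eqref{gron} with $U=0$ and fixed $\beta$ bounds $u_n$ locally in $L^2_tH^{1/2}_x$. By conservation of mass, $u_n$ is then bounded locally in $L^4_{x,t}$, and $\p_tu_n$ locally in $L^{4/3}_tH^{-2}_x$. By the Aubin--Lions lemma, a subsequence converges locally in $L^3_{x,t}$. It also converges weakly in $L^2_x$, locally uniformly in $t$. The limit is a weak solution with datum $u_0$. The same holds for $\tilde u_n$, and \eqref{sep} shows that the two limits differ on every $[0,T]$.
\end{proof}

\section{Limit Behavior}

We prove Theorem \ref{t3}. Let $S^\delta$ be the solution map of \eqref{eq}, and let $R=1+\sup_{[0,T]}\|u(t)\|_{H^{1/2}}$. We first work on an interval of length at most $T(R)$.

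Let $\varphi\in H^\infty$ with $\|\varphi\|_{H^{1/2}}\le R$. By Theorem \ref{t1}(d), $S^\delta\varphi$ is bounded in every $H^k$, uniformly in $\delta$. The $L^2$ energy estimate for the difference gives
\[
\|S^\delta\varphi-S^{\delta_0}\varphi\|_{L^\infty_tL^2_x}\le C(\varphi)\,\|(\omega_\delta-\omega_{\delta_0})(D)S^{\delta_0}\varphi\|_{L^1_tL^2_x}.
\]
We have $|\omega_\delta(\xi)|\les(1+|\xi|)^3$, and $\omega_\delta\to\omega_{\delta_0}$ pointwise. So the right side tends to $0$ by dominated convergence. By interpolation, $S^\delta\varphi\to S^{\delta_0}\varphi$ in $L^\infty_tH^s$. For $v_0$ and $\varphi$ near $u_0$ in $H^s$, Theorem \ref{t1}(c) gives
\[
\|S^\delta v_0-S^{\delta_0}u_0\|_{L^\infty_tH^s}\le C\|v_0-\varphi\|_{H^s}+C\|u_0-\varphi\|_{H^s}+\|S^\delta\varphi-S^{\delta_0}\varphi\|_{L^\infty_tH^s},
\]
with $C$ independent of $\delta$ and $\varphi$. Let $(\delta,v_0)\to(\delta_0,u_0)$, and then let $\varphi\to u_0$. This proves convergence on the first interval.

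In particular, for $(\delta,v_0)$ near $(\delta_0,u_0)$, the solution has $H^{1/2}$ norm less than $R$ at the end of that interval. Repeating the argument finitely many times covers $[0,T]$. The uniform Lipschitz bound follows from Theorem \ref{t1}(c) on each interval. The last assertion follows from Corollary \ref{c1} with $\delta=0$. \qed

\end{document}
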